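\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sign}{signature}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\Co}{\mathscr{C}_0}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RS}[2]{\Res\begin{bmatrix}#1\\ #2\end{bmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
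\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Indices of vector fields on complete intersections]
{Indices of vector fields on isolated complete intersection singularities in any dimension and over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S65; Secondary 14B05, 13H10, 11E81.}
\keywords{index, vector field, local residue, Gorenstein algebra, Grothendieck--Witt group, complete intersection.}

\begin{abstract}
Klehn attached a Gorenstein algebra to a vector field on an isolated complete intersection singularity. He showed that on a curve its dimension is the GSV index, provided that the vector field extends to the nearby fibres. We compute the difference of these two numbers for every vector field with an isolated zero, in all dimensions and codimensions. On a singular germ it vanishes if and only if the dimension is odd and the vector field extends. The formula is obtained by taking ranks in an identity in the Grothendieck--Witt group, which we prove over an arbitrary field. Taking signatures gives the real index.
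\end{abstract}

\maketitle

\section{Introduction}

\subsection{Known results}
The index of an isolated zero of a holomorphic vector field on $\CC^n$ is the dimension of its local algebra. This algebra carries the residue pairing. For a real vector field the signature of the pairing is the real index \cite{el,kh}. Over any field $k$ its class in the Grothendieck--Witt group $\GW(k)$ of symmetric bilinear forms is the local $\mathbb{A}^1$-degree \cite{kw,bw}.

Let $V=\{f_1=\dots=f_q=0\}\subset(\CC^n,0)$ be an isolated complete intersection singularity (ICIS) of dimension $d=n-q\geq1$, with local ring $R$. Let $X=\sum X_i\,\partial/\partial z_i$ satisfy $Xf=Cf$ for some matrix $C$ and have an isolated zero on $V$. Carry $X$ from the link to the boundary of a Milnor fibre, extend it continuously to the fibre and add up the indices of the zeros. The result is the GSV index $\ind_{V,0}(X)$, see \cite{bss}. For real data the same count on a real Milnor fibre gives an integer $\ind^{\RR}_{V,0}(X)$. If $d$ is odd this is the real GSV index of \cite{asv}. If $d$ is even it depends on the fibre, and the index of \cite{asv} is its class modulo $2$.

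In general linear coordinates $X_1,\dots,X_d$ is a system of parameters of $R$. Klehn \cite{k} considers the algebras
\[
\mathscr{B}_0=R/(X_1,\dots,X_d),\qquad \Co=\mathscr{B}_0/\ann(DF),\qquad
DF=\det\frac{\partial(f_1,\dots,f_q)}{\partial(z_{d+1},\dots,z_n)}.
\]
He calls $X$ \emph{good} if it has an analytic deformation $X_s$, $s\in(\CC^q,0)$, with $X_s$ tangent to $f^{-1}(s)$. Let $c_d$ be the coefficient of $x^d$ in $\det(1+xDX)/\det(1+xC)$.

\begin{thm}[Klehn]\label{klehn}
Suppose that $d=1$ and that $X$ is good. Then $\ind_{V,0}(X)=\dim\Co$. For real data, $\ind^{\RR}_{V,0}(X)$ is the signature of $(a,b)\mapsto\psi(ab)$ for any linear form $\psi$ on the real algebra $\Co$ with $\psi(c_1)>0$.
\end{thm}

Klehn also shows that the first formula fails on singular surfaces in $\CC^3$. Other formulas are known for arbitrary $d$. For hypersurfaces they are due to G\'omez-Mont \cite{g} in the complex case, see also \cite{k2}, and to G\'omez-Mont, Marde\v{s}i\'c and Giraldo \cite{gm1,gm2,ggm} in the real case. In higher codimension, Graf von Bothmer, Ebeling and G\'omez-Mont \cite{beg} express the complex index as the Euler characteristic of a double complex, and Hennings \cite{h2} expresses it as an alternating sum of $d+1$ multiplicities. Hennings \cite{h1} has also proved signature formulas for the real index on any ICIS. We compare these with our results in Section~\ref{rel}.

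\subsection{Generalization to all dimensions}
Let $J\subset R$ be the ideal of maximal minors of the Jacobian matrix $\phi\colon R^n\to R^q$ of $f$, and let $M=\coker\phi$ be the Tjurina module. We put
\[
M_0=R/J,\qquad M_p=\mathrm{Sym}^p_RM\quad(p\geq1),\qquad \tau_p=\dim M_p,\qquad m=\lfloor d/2\rfloor .
\]
All $\tau_p$ are positive if $V$ is singular. Further let $I=(X_1,\dots,X_n)\subset R$ and $Q=R/I$.

Pairing $X$ with products of $d-1$ Kodaira--Spencer classes gives a linear form $\lambda_X$ on $M_{d-1}$, see \eqref{lambda}. Let $r(X)$ be the rank of the bilinear form
\[
\beta_X\colon M_m\times M_{d-1-m}\to\CC,\qquad \beta_X(a,b)=\lambda_X(ab).
\]
Our first theorem removes both hypotheses from Klehn's complex formula and determines its exact range.

\begin{thm}\label{main1}
For every vector field $X$ with an isolated zero on an ICIS $V$,
\[
\ind_{V,0}(X)=
\begin{cases}
\dim\Co-r(X)=\dim Q-\tau_m & \text{if } d=2m+1,\\
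\dim\Co+\tau_m=\dim Q+r(X) & \text{if } d=2m.
\end{cases}
\]
Moreover $r(X)=0$ if and only if $X$ is good. Hence, if $V$ is singular,
\begin{align*}
\ind_{V,0}(X)=\dim\Co&\iff d\text{ is odd and $X$ is good},\\
\ind_{V,0}(X)=\dim Q&\iff d\text{ is even and $X$ is good}.
\end{align*}
\end{thm}

\subsection{Generalization to arbitrary fields}
The objects above make sense for formal germs over any field $k$. The algebra $\Co$ is then the non-degenerate quotient of a residue pairing $\rho_X$ on $Q$. For a symmetric bilinear form $b$ we write $[b]\in\GW(k)$ for the class of its non-degenerate quotient.

Fix a smoothing of $V$ over a complete discrete valuation ring with residue field $k$ and uniformizer $t$. Counting zeros on its generic fibre with their local $\mathbb{A}^1$-degrees leads to an index $\Ind(X)\in\GW(k)$, see Definition~\ref{defind}. If $d$ is even, the module $M_m$ of the smoothing carries a linking form $\ell$, see \eqref{link}. It has a class $[\ell]\in\GW(k)$ of rank $\tau_m$, which does not involve $X$.

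\begin{thm}\label{main2}
Let $k$ be any field, $V$ an ICIS over $k$ and $X$ a vector field on $V$ with an isolated zero. Then in $\GW(k)$
\[
\Ind(X)=
\begin{cases}
[\rho_X]-[\beta_X] & \text{if $d$ is odd},\\
[\rho_X]+[\ell] & \text{if $d$ is even}.
\end{cases}
\]
For convergent data over $\CC$ the rank of $\Ind(X)$ is $\ind_{V,0}(X)$. For convergent data over $\RR$ its signature is $\ind^{\RR}_{V,0}(X)$, taken on the fibres with small $t>0$.
\end{thm}

Characteristic $2$ and smoothings in mixed characteristic are allowed. Over $\RR$ we obtain in particular the following.

\begin{cor}\label{real}
Let $V$ and $X$ be real analytic.
\begin{itemize}
\item[(i)] If $d$ is odd and $X$ is good, then $\ind^{\RR}_{V,0}(X)$ is the signature of $(a,b)\mapsto\psi(ab)$ for any linear form $\psi\colon\Co\to\RR$ with $\psi(c_d)>0$.
\item[(ii)] If $d$ is even, then $|\ind^{\RR}_{V,0}(X)|\leq\ind_{V,0}(X)$ for every real smoothing, whether or not $X$ is good.
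\end{itemize}
\end{cor}

Thus both parts of Theorem~\ref{klehn} hold in every odd dimension. We shall see by examples that this does not extend to isolated Gorenstein singularities, nor to hypersurfaces with non-isolated singularities.

\section{Residues of vector fields}

\subsection{Families and local duality}
Let $A$ be either the field $k$ or a complete discrete valuation ring with residue field $k$, uniformizer $t$ and quotient field $K$. A bar denotes reduction modulo $t$, torsion means $A$-torsion, and $N^*=\mathrm{Hom}_A(N,A)$.

A \emph{family} is a ring $R=A[[z_1,\dots,z_n]]/(f_1,\dots,f_q)$ such that $\bar R$ has dimension $d=n-q\geq1$ and $\bar R/\bar J$ has finite length. It is Cohen--Macaulay and flat over $A$. For $A=k$ we call it an ICIS over $k$. For $A\neq k$ we call it a \emph{smoothing} of $\bar R$ if $J$ contains a power of $t$. Write $F=R^n$ and $G=R^q$. A \emph{vector field} is an element $X$ of the kernel of $\phi\colon F\to G$. It has an \emph{isolated zero} if $\bar I$ is primary to the maximal ideal. Then $Q$ is a finite $A$-module. So are the $M_p$, and these modules commute with reduction.

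We use the following standard properties of the residue symbol, see \cite{ss} and \cite[III.9]{ha}. If $h_1,\dots,h_n\in A[[z]]$ reduce to a system of parameters, then $B=A[[z]]/(h)$ is finite and free over $A$, and the residue with denominators $h_i$ induces a perfect pairing on $B$. It obeys the transformation law and commutes with base change. Over $K$ it is the sum of the local residues at the points of $\Spec B_K$.

Choose $g_1,\dots,g_d\in\sqrt J$ which reduce to a system of parameters of $\bar R$. Let $U$ be the union of the open sets $U_i=\Spec R[1/g_i]$. For $A=k$ this is the punctured spectrum. On $U$ the kernel of $\phi$ is a vector bundle $T$ of rank $d$. Let $\Omega^p$ be the dual of $\Lambda^pT$. The bundle $\Omega^d$ is generated by the form $\omega$ with $\omega\wedge df=dz$, where $df=df_1\wedge\dots\wedge df_q$ and $dz=dz_1\wedge\dots\wedge dz_n$. The isomorphisms
\[
{\star}\colon\Lambda^pT\to\Omega^{d-p},\qquad {\star}v=\omega(v\wedge\,\cdot\,)
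\]
satisfy
\begin{equation}\label{star}
i_X({\star}v)={\star}(v\wedge X),\qquad {\star}v\wedge{\star}w=\omega(v\wedge w)\,\omega\quad\text{if }\deg v+\deg w=d .
\end{equation}

All cohomology is taken on $U$ and is computed by ordered \v{C}ech cochains for the cover $(U_i)$. We multiply cochains by the rule $(ab)_{i_0\dots i_{r+s}}=a_{i_0\dots i_r}\wedge b_{i_r\dots i_{r+s}}$, so that $\delta(ab)=(\delta a)b+(-1)^ra\,\delta b$. Classes whose \v{C}ech degree equals their exterior degree commute with each other. On cochains of degree $d-1$ with values in $\Omega^d$ we define
\[
\int\frac{h\,\omega}{(g_1\cdots g_d)^\nu}=\RS{h\,dz}{g_1^\nu,\dots,g_d^\nu,f_1,\dots,f_q}\in A .
\]
This factors through the torsion free module $E=H^d_{(g)}(R)=\varinjlim R/(g_1^\nu,\dots,g_d^\nu)$. For $d=1$ we have $E=R[1/g_1]/R$. For $d\geq2$, since $g$ is a regular sequence,
\begin{equation}\label{cohO}
H^0(\OO)=R,\qquad H^i(\OO)=0\quad(0<i<d-1),\qquad H^{d-1}(\OO)=E .
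\end{equation}
If an ideal $\mathfrak a$ contains powers of the $g_i$, the perfectness of the residue pairing gives an isomorphism
\begin{equation}\label{annE}
\ann_E(\mathfrak a)\cong(R/\mathfrak a)^*,\qquad x\mapsto\Bigl(h\mapsto\int hx\,\omega\Bigr).
\end{equation}
If $g'$ is a second system with $(g')\subset(g)$, then restriction to the smaller open set preserves $\int$, by the transformation law. Any two systems admit a common such $g'$. For this reason the forms defined below do not depend on $g$.

We need local duality \cite[V.6]{ha} in the following form.

\begin{thm}[Local duality]\label{dual}
Let $A=k$, $d\geq2$, and let $W$ be a vector bundle on $U$. For $0\leq i\leq d-2$ the cup product and $\int$ identify $H^i(W)$ with the $k$-dual of $H^{d-1-i}(W^\vee\otimes\Omega^d)$.
\end{thm}

\subsection{The bilinear forms}
Let $X$ have an isolated zero. We then choose the $g_i$ in $I$, say $g_i=\alpha_i(X)$ with $1$-forms $\alpha_i\in F^\vee$. Let $\NN^p$ be the kernel of $i_X$ on $\Omega^p$. Then $\NN^1$ is a bundle of rank $d-1$, we have $\NN^p=\Lambda^p\NN^1$, and there are exact sequences
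\begin{equation}\label{seq}
0\to\NN^p\to\Omega^p\xrightarrow{\,i_X\,}\NN^{p-1}\to0 .
\end{equation}
The $0$-cochain $\theta=(\alpha_i/g_i)$ satisfies $i_X\theta=1$, so $\eps=\delta\theta$ is a cocycle with values in $\NN^1$. A cocycle $x$ with values in $\NN^{p-1}$ lifts to $\theta x$. Hence the connecting map of \eqref{seq} is multiplication by $\eps$. On $\NN^{d-1}$, multiplication by $\theta$ is the inverse of the isomorphism $i_X\colon\Omega^d\to\NN^{d-1}$. As $\theta\eps^{d-1}=\theta_1\wedge\dots\wedge\theta_d$, we may put
\[
\res^X(h)=\int h\,\theta\eps^{d-1}=\RS{h\,\alpha_1\wedge\dots\wedge\alpha_d\wedge df}{g_1,\dots,g_d,f_1,\dots,f_q},\qquad \rho_X(a,b)=\res^X(ab).
\]

\begin{lemma}\label{lemres}
\begin{itemize}
\item[(i)] $\rho_X$ is a form on $Q$ and does not depend on the $\alpha_i$.
\item[(ii)] If $A=k$ and $X_1,\dots,X_d$ is a system of parameters, then $Q/\rad\rho_X=\Co$.
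\item[(iii)] Over $K$ the form $\rho_X$ is the orthogonal sum of the residue forms at the zeros $p$ of $X$ in $\Spec R[1/t]$. If $J\not\subset p$, the summand at $p$ is the usual residue pairing of a vector field at a smooth point.
\item[(iv)] Let $A=k$, $c\in k^\times$, and let $Y$ be a vector field with coefficients in $(g)^2$. Then $\res^{cX+Y}=c^{-d}\res^X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $d\geq2$ the class of $\eps$ is the image of $1$ under the connecting map. So it does not depend on the $\alpha_i$, and it is killed by $I=i_XF^\vee$. For $d=1$ we have $\theta=\omega/\omega(X)$, and $\alpha(X)\theta=\alpha\in R\omega$ for all $\alpha\in F^\vee$.

(ii) Take $\alpha_i=dz_i$. Then $\res^X(h)$ is the residue of $h\,DF$ on $\mathscr{B}_0$, and the residue pairing on $\mathscr{B}_0$ is perfect. This is the argument of \cite[Lemma 4.2]{k}.

(iii) The first statement is the decomposition of the residue symbol. If $J\not\subset p$, then $d$ of the $z_i$ are \'etale coordinates $y_1,\dots,y_d$ on the fibre at $p$. Write $\alpha_i=\sum a_{ij}dy_j$ on the fibre. Then $g_i=\sum a_{ij}X(y_j)$, and the transformation law turns the local residue into that of $h\,dy_1\wedge\dots\wedge dy_d$ with denominators $X(y_1),\dots,X(y_d)$.

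(iv) The vector of the $\alpha_i(cX+Y)$ equals $(c+P)g$ for a matrix $P$ with entries in $(g)$. Since $\det(c+P)\equiv c^d$ modulo $(g)$, the transformation law gives the claim.
\end{proof}

In arbitrary coordinates we take (ii) as the definition of $\Co$.

Next choose right inverses $\sigma_i\colon G\to F$ of $\phi$ on the $U_i$. For $s\in G$ the Kodaira--Spencer cocycle $\kappa(s)=\delta\sigma(s)$ has values in $T$, and its class depends only on the image of $s$ in $M$. Products of these classes define maps $\kappa^p\colon M_p\to H^p(\Lambda^pT)$ for $p\geq1$. Let $\kappa^0(h)=h$ for $h\in R$. For any vector field $X$ we put
\begin{equation}\label{lambda}
\lambda_X\colon M_{d-1}\to A,\qquad \lambda_X(a)=-\int\omega\bigl(X\wedge\kappa^{d-1}(a)\bigr)\,\omega ,
\end{equation}
and $\beta_X(a,b)=\lambda_X(ab)$ as in the introduction. For $d=1$ the coefficients of the vector field dual to $\omega$ generate $J$. Hence $\omega(X)J=I\subset R$, and $\lambda_X$ is well defined on $M_0$.

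Finally let $d=2m$ and $A\neq k$. For torsion elements $a,b\in M_m$ choose cocycles $x,y$ with values in $\Omega^m$ which represent ${\star}\kappa^m(a)$ and ${\star}\kappa^m(b)$. Write $t^\nu x=\delta c$ and put
\begin{equation}\label{link}
\ell(a,b)=t^{-\nu}\int c\,y\ \in K/A .
\end{equation}
Adding a cocycle to $c$ does not change the integral, because the class of $y$ is torsion. Changing $x$ or $y$ by a coboundary changes the integral by an element of $t^\nu A$. So $\ell$ is a well defined form on the torsion submodule of $M_m$, and it depends only on the family.

\subsection{Specialization of forms}
Let $\hh=\langle1\rangle+\langle-1\rangle$. In any characteristic a metabolic form of rank $2j$ has class $j\hh$ in $\GW(k)$. Hence
\begin{equation}\label{hyp}
[b]+[-b]=\rk(b)\,\hh,\qquad [H]=[L^\perp/L]+\dim(L)\,\hh
\end{equation}
for any symmetric form $b$ and any subspace $L\subset L^\perp$ of a non-degenerate space $H$.

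There is a homomorphism $\spe=\spe_t\colon\GW(K)\to\GW(k)$ with $\spe\langle t^ja\rangle=\langle\bar a\rangle$ for $a\in A^\times$. It preserves the rank, and on Witt groups it is the sum of the two residue maps \cite[IV.1]{mh}. If $b$ is a perfect form over $A$, then $\spe[t^jb_K]=[\bar b]$.

Let $\ell$ be a symmetric $K/A$-valued form on an $A$-module $D$ of finite length. On $D_j=\{a\in D: t^ja=0\}$ it takes values in $t^{-j}A/A$. The coefficient of $t^{-j}$ is a $k$-valued form $\ell_j$ on $D_j/tD_j$. We put $[\ell]=\sum_{j\geq1}[\ell_j]$.

\begin{lemma}\label{jordan}
Let $b$ be a symmetric $A$-valued form on a finite $A$-module $N$, and let $D$ be the torsion submodule of $\coker(b\colon N\to N^*)$. Define a form on $D$ by $\ell_b(\xi,\xi')=t^{-\nu}\xi'(h)\in K/A$, where $t^\nu\xi=b(h,\cdot)$. Then
\[
\spe[b_K]=[\bar b]+[\ell_b],\qquad \rk[\ell_b]=\dim D/tD .
\]
\end{lemma}

\begin{proof}
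The radical of $b$ is a direct summand with free complement, and we may discard it. Then $b$ has a Jordan decomposition into forms $t^jb_j$ with $b_j$ perfect on a free module $N_j$. We have $\spe[b_K]=\sum_{j\geq0}[\bar b_j]$ and $[\bar b]=[\bar b_0]$. The module $D$ is the orthogonal sum of the $N_j/t^jN_j$ with the forms $t^{-j}b_j$. Only the $j$-th summand contributes to $(\ell_b)_j$, and it contributes $\bar b_j$.
\end{proof}

\section{Cohomology of the punctured singularity}

In this section we characterize good vector fields and find out how $\rho_X$ behaves in a family.

\subsection{Differential forms}
Over $\CC$ the vanishing in the next lemma is well known, see \cite{gr}.

\begin{lemma}\label{forms}
Let $d\geq2$.
\begin{itemize}
\item[(i)] For $1\leq i\leq d-2$ we have $H^i(\Omega^p)=0$ unless $i+p\in\{d-1,d\}$. For $p\leq d-2$ the map $\Lambda^pF^\vee\to H^0(\Omega^p)$ is onto.
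\item[(ii)] For $1\leq p\leq d-1$ the map $\kappa^p$ is an isomorphism from $M_p$ onto the kernel of $H^p(\Lambda^pT)\to H^p(\Lambda^pF)$. In particular ${\star}\kappa^p\colon M_p\to H^p(\Omega^{d-p})$ is bijective for $1\leq p\leq d-2$.
\item[(iii)] $H^m(\Omega^{d-1-m})$ is torsion free.
\end{itemize}
\end{lemma}

\begin{proof}
On $U$ we have the exact Koszul sequence
\begin{equation}\label{kos}
0\to\Lambda^pT\to\Lambda^pF\to\Lambda^{p-1}F\otimes G\to\dots\to F\otimes\mathrm{Sym}^{p-1}G\to\mathrm{Sym}^pG\to0 .
\end{equation}
Its dual is a resolution of $\Omega^p$ of length $p$ by free sheaves. With \eqref{cohO} this gives the vanishing for $i+p\leq d-2$ and the surjectivity in (i). The sequence itself gives $H^i(\Lambda^pT)=0$ for $p<i\leq d-2$. Since $\Omega^p\cong\Lambda^{d-p}T$, this is the vanishing of $H^i(\Omega^p)$ for $i+p\geq d+1$.

On global sections the last map of \eqref{kos} has cokernel $M_p$. By \eqref{cohO} the iterated connecting map identifies $M_p$ with the kernel named in (ii). The cocycle $\kappa(s_1)\cdots\kappa(s_{j-1})\otimes s_j\cdots s_p$ lifts to $\pm\kappa(s_1)\cdots\kappa(s_{j-1})\sigma(s_j)\otimes s_{j+1}\cdots s_p$, whose coboundary is $\pm\kappa(s_1)\cdots\kappa(s_j)\otimes s_{j+1}\cdots s_p$. So the iterated connecting map is $\pm\kappa^p$.

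For (iii) put $p=d-1-m$. The kernel of $t$ on $H^m(\Omega^p)$ is the cokernel of $H^{m-1}(\Omega^p)\to H^{m-1}(\Omega^p/t\Omega^p)$. Apply (i) to $\bar R$. For $m\geq2$ the target is zero, and for $m=1$ it is generated by $\Lambda^pF^\vee$.
\end{proof}

\subsection{Good vector fields}
For a form $\eta=dz_{i_1}\wedge\dots\wedge dz_{i_{d-1}}$ the \emph{Hamiltonian field} $Y_\eta$ is defined by $Y_\eta(h)\,dz=dh\wedge\eta\wedge df$. It kills the $f_j$ and satisfies ${\star}Y_\eta=\eta$. Thus the Hamiltonian fields generate $T$, and they extend to every family.

\begin{prop}\label{good}
For a vector field $X$ on an ICIS over $k$ the following are equivalent.
\begin{itemize}
\item[(a)] $r(X)=0$.
\item[(b)] $\lambda_X=0$.
\item[(c)] $X$ is an $R$-linear combination of Hamiltonian fields.
\item[(d)] $X$ extends to some smoothing.
\end{itemize}
For convergent data over $\CC$ or $\RR$ they hold if and only if $X$ is good.
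\end{prop}

\begin{proof}
Conditions (a) and (b) are equivalent because $M_m\otimes M_{d-1-m}\to M_{d-1}$ is onto.

Assume (b). For $d=1$ we get $\omega(X)\in R$ from \eqref{annE}, and this is (c). For $d\geq2$ we dualize Lemma~\ref{forms}(ii) for $p=d-1$. By Theorem~\ref{dual} the result is an exact sequence
\[
\Lambda^{d-1}F^\vee\to H^0(\Omega^{d-1})\to M_{d-1}^*\to0,
\]
in which ${\star}X$ is sent to $-\lambda_X$. This gives (c).

For the implication from (c) to (d) we only need that a smoothing exists. Add to each $f_j$ an affine linear function with indeterminate coefficients. The Jacobian matrix becomes generic, so the critical locus has codimension $d+1$ in the total space. It is finite over the parameter space, so its image lies in the zero set of a non-zero power series. This series is non-zero on a suitable monomial arc, and such an arc gives a smoothing over $k[[t]]$.

Assume (d). For a smoothing $M_{d-1}$ is torsion, so the $A$-valued form \eqref{lambda} of the extended field is zero. Its reduction is $\lambda_X$, which proves (b).

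Let the data be convergent. A good deformation, restricted to a general line in the target of $f$, gives (d). If (c) holds, the coefficients can be taken convergent by faithful flatness of completion. In the ambient space we then have $X=\sum h_\eta Y_\eta+\sum f_jW_j$ with vector fields $W_j$, and $X_s=\sum h_\eta Y_\eta+\sum(f_j-s_j)W_j$ is a good deformation.
\end{proof}

This should be compared with the theorem of Greuel and Looijenga \cite{gl}, by which the holomorphic vector fields extending to a given smoothing of an ICIS have codimension $\tau_1$.

\subsection{Multiplication by $\eps$}
From now on $X$ has an isolated zero. For $d\geq2$ put $H_p=H^p(\NN^p)$ and consider the maps
\[
R=H_0\xrightarrow{\eps}H_1\xrightarrow{\eps}\cdots\xrightarrow{\eps}H_{d-1}.
\]
The bundle $\NN^{d-1}$ is generated by ${\star}X$, and $\theta_i\wedge{\star}X=\omega$. So $H_{d-1}=E$, and by \eqref{annE} we may regard $Q^*$ as the submodule of $H_{d-1}$ killed by $I$. A class $x$ in this submodule is the linear form $h\mapsto\int h\theta x$. Equivalently,
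\begin{equation}\label{Qstar}
Q^*=\ker\bigl(H^{d-1}(\NN^{d-1})\to H^{d-1}(\Omega^{d-1})\cong H^{d-1}(T)\to H^{d-1}(F)\bigr).
\end{equation}

\begin{lemma}\label{chain}
Let $d\geq3$. The kernel of $H_0\to H_1$ is $I$, and the image of $H_{d-2}\to H_{d-1}$ is $Q^*$. The map $H_{p-1}\to H_p$ is injective for $2\leq p\leq d-1$, $p\neq d-m$. It is surjective for $1\leq p\leq d-2$, $p\neq m$.
\end{lemma}

\begin{proof}
From \eqref{seq} we get the exact sequence
\begin{equation}\label{long}
H^{p-1}(\Omega^p)\xrightarrow{i_X}H_{p-1}\xrightarrow{\eps}H_p\to H^p(\Omega^p)\xrightarrow{i_X}H^p(\NN^{p-1}).
\end{equation}
The claim about the image follows from \eqref{Qstar}, since $H^{d-2}(G)=0$ makes $H^{d-1}(T)\to H^{d-1}(F)$ injective. The other claims follow from Lemma~\ref{forms}(i).
\end{proof}

\subsection{Odd dimension}
Let $d=2m+1$. We realize $\rho_X$ and $-\beta_X$ on orthogonal complements in one space. For curves this idea goes back to Montaldi and van Straten \cite{ms}.

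\begin{lemma}\label{H}
There is a finite $A$-module $H$ which contains $Q$ and $M_m$ and has a symmetric form $\langle\,,\rangle$ with the following properties.
\begin{itemize}
\item[(a)] The form restricts to $\rho_X$ on $Q$ and to $-\beta_X$ on $M_m$.
\item[(b)] Pairing with $Q$ gives an exact sequence $0\to M_m\to H\to Q^*\to0$.
\item[(c)] $H/Q$ is torsion free.
\item[(d)] The form is non-degenerate if $A=k$.
\end{itemize}
There is a reduction map from $H$ to the corresponding space for $(\bar R,\bar X)$, compatible with the forms and the two inclusions.
\end{lemma}

\begin{proof}
Let $d\geq3$ first. Put $H=H^m(\NN^m)$ and $\langle x,y\rangle=\int\theta xy$. The product $\NN^m\otimes\NN^m\to\NN^{2m}\cong\Omega^d$ is perfect, so (d) follows from Theorem~\ref{dual}.

By Lemma~\ref{chain} and \eqref{long}, the map $h\mapsto h\eps^m$ identifies $Q$ with the kernel of $H\to H^m(\Omega^m)$. Now (c) follows from Lemma~\ref{forms}(iii), and $\langle a\eps^m,b\eps^m\rangle=\rho_X(a,b)$ by definition.

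Again by Lemma~\ref{chain}, the map $\eps^m\colon H\to H_{d-1}$ has image $Q^*$ and the same kernel as $\eps\colon H_m\to H_{m+1}$. It sends $x$ to the linear form $h\mapsto\langle h\eps^m,x\rangle$. By \eqref{long} and Lemma~\ref{forms}(ii) its kernel is the image of
\[
i_X{\star}\kappa^m\colon M_m\cong H^m(\Omega^{m+1})\to H .
\]
For $m+1\leq p\leq d-1$ we have $H^{p-1}(\Omega^{p+1})=0$, so $H^{p-1}(\NN^p)$ embeds in $H^p(\NN^{p+1})$. As $\NN^d=0$, this gives $H^m(\NN^{m+1})=0$. Hence $M_m\to H$ is injective, and (b) is proved. For local sections $v,w$ of $\Lambda^mT$ we have by \eqref{star}
\[
\theta_i\wedge i_X({\star}v)\wedge i_X({\star}w)={\star}v\wedge i_X({\star}w)=\omega(X\wedge v\wedge w)\,\omega ,
\]
where the first equality is checked by applying $i_X$. So the form restricts to $-\beta_X$ on $M_m$. The reduction map is restriction to the special fibre.

Now let $d=1$. Then $\gamma=\omega(X)$ is a unit of $R[1/g_1]$ and $I=\gamma J$. Write $\mathfrak a^{-1}=\{x\in R[1/g_1]: x\mathfrak a\subset R\}$. By \eqref{annE} we have $\mathfrak a^{-1}/R=(R/\mathfrak a)^*$ for $\mathfrak a=I,J$. Put
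\[
H=J^{-1}/I,\qquad\langle x,y\rangle=\int xy\,\gamma^{-1}\omega .
\]
This module contains $Q=R/I$ and $\gamma R/\gamma J\cong M_0$. Property (a) is immediate, and (c) holds because $H/Q=(R/J)^*$. Division by $\gamma$ identifies $H/M_0$ with $I^{-1}/R=Q^*$, which is (b). If $A=k$ and $x$ is orthogonal to $H$, then $x=\gamma h$ with $h\in R$ by (b). Every element of $J^{-1}/R=(R/J)^*$ then vanishes on $h$. So $h\in J$ and $x\in I$, which proves (d). The reduction map is induced by $R[1/g_1]\to\bar R[1/\bar g_1]$.
\end{proof}

\begin{prop}\label{odd}
Let $d$ be odd.
\begin{itemize}
\item[(i)] If $A=k$, then $\dim Q-\dim\Co=\tau_m-r(X)$.
\item[(ii)] If $A\neq k$, then $\spe\bigl([\rho_{X,K}]-[\beta_{X,K}]\bigr)=[\rho_{\bar X}]-[\beta_{\bar X}]$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{H}, $Q$ and $M_m$ are the orthogonal complements of each other in $H$. Their intersection is therefore the radical of both $\rho_X$ and $\beta_X$, and this proves (i). Applying \eqref{hyp} to this intersection gives $[H]=[\rho_X]+[-\beta_X]+(\tau_m-r(X))\hh$. Hence
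\begin{equation}\label{Hclass}
[\rho_X]-[\beta_X]=[H]-\dim(M_m)\,\hh .
\end{equation}

(ii) Let $H'$ be the space attached to $(\bar R,\bar X)$. By (b) and (c), the modules $H$, $Q$ and $M_m$ have the same torsion submodule $D$. Put $e=\dim D/tD$. By (b),
\[
\rk H=\rk Q+\rk M_m=(\dim\bar Q-e)+(\dim\bar M_m-e)=\dim H'-2e .
\]
The sequence in (b) splits over $A$. Compare its reduction with the sequence for $H'$. Since $Q^*/tQ^*$ embeds in the dual of $\bar Q$, the map $H/tH\to H'$ is injective. Its image has dimension $\dim H'-e$. The image contains $L=D/tD$, which has dimension $e$, and it is orthogonal to $L$ because $D$ is torsion. So the image is $L^\perp$.

It follows that the form on the free module $H/D$ has the non-degenerate reduction $L^\perp/L$. Thus $H_K$ is non-degenerate and $\spe[H_K]=[H']-e\hh$. The proof of \eqref{Hclass} now applies to $H_K$ as well. Since $\rk M_m=\dim\bar M_m-e$, the claim follows.
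\end{proof}

\subsection{Even dimension}

\begin{prop}\label{even}
Let $d=2m$.
\begin{itemize}
\item[(i)] If $A=k$, then $\dim Q-\dim\Co=\tau_m-r(X)$.
\item[(ii)] If $A\neq k$, then $\ell$ is symmetric and $\spe[\rho_{X,K}]=[\rho_{\bar X}]+[\ell]$. The rank of $[\ell]$ is the minimal number of generators over $A$ of the torsion of $M_m$.
\end{itemize}
\end{prop}

\begin{proof}
Identify $M_m$ with a submodule of $H^m(\Omega^m)$ by ${\star}\kappa^m$. We claim that \eqref{long} for $p=m$ yields an exact sequence
\begin{equation}\label{four}
Q\xrightarrow{\ \rho_X\ }Q^*\to M_m\xrightarrow{\ i_X\ }H^m(\Omega^{m-1}).
\end{equation}
For $d=2$ this holds because $Q^*\subset H_1$ is the preimage of $M_1$, by \eqref{Qstar} and Lemma~\ref{forms}(ii). For $d\geq4$, Lemma~\ref{chain} gives isomorphisms $\eps^{m-1}\colon Q\to H_{m-1}$ and $\eps^{m-1}\colon H_m\to Q^*$, and we have $M_m=H^m(\Omega^m)$. It remains to see that $H^m(\NN^{m-1})$ embeds in $H^m(\Omega^{m-1})$. For $0\leq p\leq m-2$ we have $H^{p+1}(\Omega^p)=0$, so $H^{p+1}(\NN^p)$ is a quotient of $H^p(\NN^{p-1})$. As $\NN^{-1}=0$, we get $H^{m-1}(\NN^{m-2})=0$, which is what we need.

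(i) By Theorem~\ref{dual} the dual of $H^m(\Omega^{m-1})$ is $H^{m-1}(\Omega^{m+1})$. This is ${\star}\kappa^{m-1}(M_{m-1})$ for $m\geq2$ and $R\omega$ for $m=1$. By \eqref{star} the pairing of $i_X{\star}\kappa^m(a)$ with ${\star}\kappa^{m-1}(b)$ is $\pm\beta_X(a,b)$. So the last map in \eqref{four} has rank $r(X)$, and $\coker\rho_X$ has dimension $\tau_m-r(X)$.

(ii) The last term of \eqref{four} is torsion free by Lemma~\ref{forms}(iii). Hence $\coker\rho_X$ and $M_m$ have the same torsion submodule. Let $\xi,\xi'\in Q^*$ give elements of it, and represent them by cocycles $x,x'$ with values in $\NN^m$. If $t^\nu\xi=\rho_X(h,\cdot)$, then $t^\nu x=h\eps^m+\delta w$ for a cochain $w$ with values in $\NN^m$. In \eqref{link} we may take $c=h\theta\eps^{m-1}+w$. The product $wx'$ has values in $\NN^{d}=0$. Therefore
\[
\ell(\xi,\xi')=t^{-\nu}\int h\,\theta\eps^{m-1}x'=t^{-\nu}\xi'(h).
\]
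This is the form which Lemma~\ref{jordan} attaches to $\rho_X$, and that lemma finishes the proof.
\end{proof}

\section{An algebraic formula for the index}

\subsection{The index over an arbitrary field}
For a zero $p$ of a vector field $Y$ at a smooth point over a field $K$, let $\Ind_p(Y)\in\GW(K)$ be the class of the residue pairing. By \cite{kw,bw} this is the local $\mathbb{A}^1$-degree.

Now let $X$ have an isolated zero on an ICIS $V$ over $k$, and fix a smoothing with generic fibre $V_K$. Let $g_1,\dots,g_d\in I$ be a system of parameters. As $X$ need not extend to the smoothing, we join it to a field which does. Choose a vector field $Y$ on the smoothing such that $\bar Y$ has an isolated zero and has coefficients in $(g)^2$.

Such a field exists by the basic element theorem of Eisenbud and Evans, see \cite[Chapter 2]{eg}. For a noetherian local ring $R$ of dimension $d$, this theorem says that a submodule of $R^n$ which spans a space of dimension at least $d$ in every fibre over the punctured spectrum contains an element vanishing nowhere on the punctured spectrum. We apply it to $(g)^2$ times the module generated by the Hamiltonian fields.

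The vector field $\bar Y+uX$ has an isolated zero on the constant family over $k[[u]]$. Let $V_{k((u))}$ be the generic fibre of this family. It is smooth outside the origin.

\begin{defn}\label{defind}
The index of $X$ with respect to the smoothing is
\[
\Ind(X)=\spe_t\sum_{p\in V_K}\Ind_p(Y)\;-\;\spe_u\sum_{0\neq p\in V_{k((u))}}\Ind_p(\bar Y+uX)\ \in\GW(k).
\]
\end{defn}

Only indices at smooth points enter this definition. It is an algebraic form of the law of conservation of number for the GSV index \cite{bg}, as \eqref{top} below shows. Theorem~\ref{main2} implies that $\Ind(X)$ does not depend on $Y$, and for odd $d$ that it does not depend on the smoothing or on $t$.

\subsection{Proof of Theorem \ref{main2}}
Write the definition as $\Ind(X)=S_1-S_2$. We have $\lambda_{\bar Y}=0$ by Proposition~\ref{good}.

Consider the smoothing first. By Lemma~\ref{lemres}(iii) we have $S_1=\spe_t[\rho_{Y,K}]$. The module $M_m$ of the smoothing is torsion and needs exactly $\tau_m$ generators over $A$. Propositions~\ref{odd} and~\ref{even} give
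\[
S_1=[\rho_{\bar Y}]\quad(d\text{ odd}),\qquad S_1=[\rho_{\bar Y}]+[\ell]\quad(d\text{ even}),
\]
and in the second case $\rk[\ell]=\tau_m$.

Now consider the constant family and $Z=\bar Y+uX$. By Lemma~\ref{lemres}(iv), applied over $k((u))$, the summand of $\rho_Z$ at the origin is $u^{-d}\rho_X$. Hence
\[
\spe_u[\rho_{Z,k((u))}]=S_2+[\rho_X].
\]
The module $M_m$ of this family is free over $k[[u]]$, so its linking form is zero. Since $\lambda$ is linear in the vector field, $\beta_Z=u\beta_X$. The two propositions now give
\[
S_2+[\rho_X]-[\beta_X]=[\rho_{\bar Y}]\quad(d\text{ odd}),\qquad S_2+[\rho_X]=[\rho_{\bar Y}]\quad(d\text{ even}).
\]
Subtracting, we obtain the formula for $\Ind(X)$.

Finally let $k$ be $\CC$ or $\RR$, and let $X$ and the smoothing be convergent. The construction of $Y$ works with convergent series. Write $\ind$ for the complex or real topological index. For small $t,u>0$, its description on the Milnor fibre gives
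\[
\sum_{p\in V_t}\ind_p(Y)=\ind(\bar Y)=\ind(\bar Y+uX)+\sum_{0\neq p\in V}\ind_p(\bar Y+uX),
\]
where the sums run over the zeros in a fixed small ball. On $V$ we have $|\bar Y|=O(|X|^2)$. So on a sufficiently small link, $\bar Y+uX$ is homotopic to $X$ through tangent fields without zeros. Therefore
\begin{equation}\label{top}
\ind(X)=\sum_{p\in V_t}\ind_p(Y)-\sum_{0\neq p\in V}\ind_p(\bar Y+uX).
\end{equation}

Choose monomials which generate the module $Q$ of $Y$ over $k\{t\}$. The Gram matrix $\Gamma(t)$ of $\rho_Y$ on them is convergent. For small $t>0$ the monomials span the sum of the local algebras of $Y$ on $V_t$, and $\Gamma(t)$ is the Gram matrix of the sum of the local residue pairings. Thus the rank of $\Gamma(t)$ is the sum of the complex indices. For $k=\RR$ its signature is the sum of the real indices by \cite{el,kh}, since pairs of conjugate zeros contribute nothing. Diagonalizing $\Gamma$ over the field of convergent Laurent series shows that this rank and signature are those of $S_1$.

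The same argument applies to $\bar Y+uX$. There we subtract the summand at the origin, which is $u^{-d}\rho_X$ for each fixed $u>0$. So the second sum in \eqref{top} is the rank, respectively the signature, of $S_2$. \qed

\subsection{Proof of Theorem \ref{main1}}
The spaces $Q$, $\Co$ and $M_p$ do not change under completion. Taking ranks in Theorem~\ref{main2} gives $\ind_{V,0}(X)=\dim\Co-r(X)$ for odd $d$ and $\ind_{V,0}(X)=\dim\Co+\tau_m$ for even $d$. The expressions with $\dim Q$ follow from part (i) of Propositions~\ref{odd} and~\ref{even}. The criterion for $X$ to be good is Proposition~\ref{good}. The two equivalences follow because $\tau_m>0$ when $V$ is singular. \qed

\subsection{Examples and Remarks}\label{ex}
\emph{Hypersurfaces.} Let $k$ have characteristic zero, $q=1$ and $Xf=cf$. Every $M_p$ is the Tjurina algebra. In general coordinates we can take $g_i=\partial_if$ and $\sigma_i=(\partial_if)^{-1}\partial/\partial z_i$ for $i\leq d$. For a section $v$ of $T$ we then have
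\begin{equation}\label{hypv}
\omega(v\wedge\kappa^{d-1})=dz(v\wedge\sigma_2\wedge\dots\wedge\sigma_d\wedge\sigma_1)=-\frac{v_n}{\partial_1f\cdots\partial_df}.
\end{equation}
Since $X_n\partial_nf\equiv cf$ modulo $(\partial_1f,\dots,\partial_df)$, the transformation law gives
\begin{equation}\label{hyplambda}
\lambda_X(h)=\RS{hX_n\,dz}{\partial_1f,\dots,\partial_df,f}=\RS{hc\,dz}{\partial_1f,\dots,\partial_nf}.
\end{equation}
So $X$ is good exactly when $c$ lies in the Jacobian ideal. For hypersurfaces, Klehn's sufficient criterion \cite[Proposition 4.1]{k} is thus also necessary.

\emph{The Euler field.} Let moreover $f$ be weighted homogeneous of degree $e$ with weights $w_i$, let $X$ be the Euler field, and take the smoothing $f=t$. Let $\mu_f\in\GW(k)$ be the class of the residue pairing on the Milnor algebra. Here $Q=k$, and the transformation law gives $\res^X(1)=e/(w_1\cdots w_n)$. For odd $d$ we have $[\beta_X]=\langle e\rangle\mu_f$ by \eqref{hyplambda}. For even $d$ we have $t\kappa=\delta(t\sigma-X/e)$, and \eqref{hypv} and \eqref{hyplambda} give $[\ell]=\mu_f$. Hence
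\[
\Ind(X)=\langle e\,w_1\cdots w_n\rangle+(-\langle e\rangle)^d\mu_f .
\]
Thus $\Ind(X)-\langle1\rangle$ is the expression in the conductor formula of Levine, Pepin Lehalleur and Srinivas \cite{lps}. For $f=x^2+2y^2$ over $\mathbb{Q}$ we get $\Ind(X)=\langle2\rangle-\langle1\rangle\neq0$, although the complex and the real index both vanish.

The next two examples show that $V$ has to be an ICIS. In both, $X$ extends to a smoothing $V_t$ of a threefold. The residue on $V$ is the limit of the sums of the residues on $V_t$, and $\Co$ means the non-degenerate quotient of the resulting pairing.

\emph{A Gorenstein singularity.} Let $W\subset\CC^8$ be the cone over the Segre embedding of $(\mathbb{P}^1)^3$, with coordinates $w_{abc}$, where $a,b,c\in\{0,1\}$. Put $t=w_{000}+w_{111}$. Then $V=W\cap\{t=0\}$ is the cone over the smooth del Pezzo surface of degree six, an isolated Gorenstein singularity. The field
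\[
X=\sum(a+b-2c)\,w_{abc}\frac{\partial}{\partial w_{abc}}
\]
is tangent to $W$ and kills $t$. On $W$ it vanishes exactly along the $w_{000}$-axis and the $w_{111}$-axis. So it has two zeros $p,p'$ on $V_t$, with eigenvalues $(1,1,-2)$ and $(-1,-1,2)$. The sum of the residues of $h$ is $(h(p')-h(p))/2$, which tends to $0$. The index is $2$, but $\Co=0$.

\emph{A non-isolated singularity.} Let $f=z_1^2+z_2z_3z_4$ and $X=z_2\partial_2+z_3\partial_3-2z_4\partial_4$. The zeros on $f=t$ are $(\pm\sqrt t,0,0,0)$, and the sum of the residues of $h$ tends to $-h(0)$. So $\Co$ has dimension $1$ and signature $-1$. The complex index is $2$, and the real index is $-2$ or $0$ according to the sign of $t$.

\section{The real index}

\subsection{Proof of Corollary \ref{real}}
(i) By Theorems~\ref{main1} and~\ref{main2} we have $\ind_{V,0}(X)=\dim\Co$ and $\ind^{\RR}_{V,0}(X)=\sign\rho_X$. The existence of $\psi$ implies $\Co\neq0$. For good vector fields in any dimension, $c_d$ generates the socle of $\Co$ by \cite[Proposition 4.3]{k}. The formula of Lehmann, Soares and Suwa \cite{lss} says that $\res^X(c_d)=\ind_{V,0}(X)$, and this number is now known to be positive. So $\psi$ and $\res^X$ are both positive on a generator of the socle of the local Gorenstein algebra $\Co$. It follows that $\psi(h)=\res^X(vh)$ for a unit $v$ with $v(0)>0$. Such a unit is a square, so the two bilinear forms are isometric.

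(ii) By Theorem~\ref{main2} the two indices are the rank and the signature of $[\rho_X]+[\ell]$, which is the class of an actual bilinear form. \qed

\subsection{Relations to results of G\'omez-Mont, Marde\v{s}i\'c and Hennings}\label{rel}
For a hypersurface, \eqref{hyplambda} shows that $\beta_X$ is the form attached to the relative Hessian in \cite{gm2}. If $X$ has an isolated zero in the ambient space, the expressions $\dim Q-\tau_m$ and $\dim\Co+\tau_m$ of Theorem~\ref{main1} become the two formulas of \cite{g}. The forms $\ell_j$ are modelled on the forms which Giraldo, G\'omez-Mont and Marde\v{s}i\'c \cite{ggm} obtain from multiplication by $f$ on the Milnor algebra.

On a real ICIS of odd dimension, Hennings \cite{h1} writes the index on the Milnor fibre as the signature of $\rho_X$ plus the signature of a form on an $m$-th symmetric power, given by a generalized residue symbol. He notes that the second term vanishes for fields tangent to the fibres. The signature of the odd case of Theorem~\ref{main2} should therefore be credited to him. What Corollary~\ref{real}(i) adds is the normalization by $c_d$, which rests on Theorem~\ref{main1}. In even dimension his formula for the radial index involves a hyperplane section and the Euler characteristic of its real Milnor fibre, whereas $[\ell]$ is defined algebraically by the smoothing alone. The new statements here are Theorem~\ref{main1} in higher codimension and the identity in $\GW(k)$.

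Two further results are related to the method. In the graded setting, Migliore, Nagel and Peterson \cite{mnp} show that the zero scheme of a regular section of a Buchsbaum--Rim sheaf is arithmetically Cohen--Macaulay in even rank, and that its top-dimensional part is arithmetically Gorenstein in odd rank. This parallels the roles of $Q$ and $\Co$ for good fields. The computation of residues from the \v{C}ech complex of $(\Omega^\bullet,i_X)$ goes back, for compact manifolds, to Carrell and Lieberman \cite{cl}.

\end{document}
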